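\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kc}{\mathrm{Kc}}

\title{A short proof of Kempe equivalence for\\ $4$-critical planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Feghali's theorem that all $4$-colorings of a $4$-critical planar graph are Kempe equivalent. The proof applies to every planar graph that is $3$-colorable after the deletion of one vertex.
\end{abstract}

\section{Introduction}

All colorings in this note are proper vertex colorings. Given a $k$-coloring of a graph $G$ and two colors $a$ and $b$, each component of the subgraph induced by the vertices colored $a$ or $b$ is a \emph{Kempe chain}. A \emph{$K$-change} interchanges $a$ and $b$ on one such component. Colorings that are linked by a sequence of $K$-changes are \emph{$K$-equivalent}, and we write $\Kc(G,k)$ for the number of equivalence classes of $k$-colorings of $G$.

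For planar $G$, Meyniel \cite{meyniel} proved that $\Kc(G,5)=1$, whereas $\Kc(G,4)$ can be larger than one \cite{akempic}. Fisk \cite{fisk} proved that $\Kc(G,4)=1$ for $3$-colorable triangulations of the plane, and Mohar \cite{mohar} deduced the same for all $3$-colorable planar graphs. Mohar then asked about planar graphs that are \emph{$4$-critical}, that is, subgraph-minimal with no $3$-coloring. Feghali settled this question.

\begin{theorem}[Feghali \cite{feghali}]\label{thm:main}
Every $4$-critical planar graph $G$ satisfies $\Kc(G,4)=1$.
\end{theorem}

The only earlier proof we know of is the one in \cite{feghali}. It starts from a vertex of degree at most four, provided by a theorem of Koester \cite{koester}. It then uses Mohar's theorem, Mohar's procedure for triangulating a face, a refinement of Fisk's theorem, and a case analysis of the colorings around the chosen vertex.

The proof below needs none of these, and the only theorem it quotes is the existence of Euler tours. It gives the following stronger statement, which also contains the theorems of Fisk and Mohar.

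\begin{theorem}\label{thm:apex}
If a planar graph $G$ has a vertex $v$ such that $G-v$ is $3$-colorable, then $\Kc(G,4)=1$.
\end{theorem}

There are two steps. We first make $K$-changes until the coloring lifts to a \emph{height function}, which maps $G-v$ into the triangular lattice. We then fold the lattice onto a small triangle, each fold being a sequence of $K$-changes.

Height functions of this kind come from statistical physics \cite{huse}, as does their interpretation as foldings \cite{folding}. The closest work is that of Moore and Newman \cite{moore}, who used them to prove $K$-equivalence of $4$-colorings on $3$-colorable triangulations of the disk and the sphere. Our second step is a form of Fisk's argument in this language, and we take from \cite{feghali} the idea of keeping the color of $v$ out of the swaps. What appears to be new is the first step. With triangular faces a height function exists automatically, but with longer faces it need not, and we remove the obstruction without triangulating.

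\section{Preliminaries}

This section contains three elementary lemmas. As our four colors we take the elements of the subgroup $\{000,\,011,\,101,\,110\}$ of $\Z_2^3$. An edge \emph{leaves} a vertex set $S$ if it has exactly one end in $S$.

\begin{lemma}\label{lem:swap}
Let $f$ be a $4$-coloring of a graph and let $c\neq 000$ be a color. If no edge $xy$ with $f(x)+f(y)=c$ leaves $S$, then adding $c$ to the color of every vertex of $S$ gives a coloring $K$-equivalent to $f$.
\end{lemma}

\begin{proof}
The set $S$ is a disjoint union of Kempe chains whose two colors differ by $c$. Swap these chains one at a time.
\end{proof}

A \emph{labeling} $\alpha$ of a plane graph assigns an element $\alpha(xy)$ of an abelian group to each ordered pair $xy$ of adjacent vertices, so that $\alpha(yx)=-\alpha(xy)$. For a face $F$, let $\alpha(F)$ be the sum of $\alpha(xy)$ over the pairs $xy$ that have $F$ on their left. The next lemma is standard.

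\begin{lemma}\label{lem:potential}
If $\alpha(F)=0$ for every bounded face $F$, then there is a function $h$ on the vertices with $\alpha(xy)=h(y)-h(x)$ for all adjacent $x$ and $y$.
\end{lemma}

\begin{proof}
The sum of $\alpha$ counterclockwise around a cycle is the sum of $\alpha(F)$ over the faces inside it, and so is zero. We may therefore fix a root in each component and let $h(x)$ be the sum of $\alpha$ along any walk from the root to $x$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $\alpha$ be an integer labeling of a plane graph, with values in $\{-1,0,1\}$, such that $\alpha(F)$ is even for every face $F$. Then there is a vertex set $S$ such that $\alpha$ is nonzero on the edges leaving $S$, and negating $\alpha$ on these edges gives a labeling $\beta$ with $|\beta(F)|\le\min\{2,|\alpha(F)|\}$ for every face $F$.
\end{lemma}

\begin{proof}
For each pair $xy$ with $\alpha(xy)=1$, draw an arc from the face on its left to the face on its right. In the resulting directed multigraph on the faces, the \emph{excess} of $F$ (outdegree minus indegree) is $\alpha(F)$. In particular, all degrees are even. Mark the faces with $\alpha(F)\equiv 2\pmod 4$. The excesses in a component sum to zero, so each component has an even number of marked faces.

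In each component take an Euler tour, ignoring directions. Redirect the arcs so that they point along or against the tour, switching between the two at exactly one visit to each marked face and nowhere else. This is possible because the number of switches is even. The excess is now $\pm2$ at marked faces and $0$ at the others.

Let $Z$ be the set of edges whose arcs were reversed, and obtain $\beta$ by negating $\alpha$ on $Z$. Then $\beta(F)$ is the new excess of $F$. Hence it satisfies the required inequality, and $\beta(F)\equiv\alpha(F)\pmod 4$. Each occurrence of an edge of $Z$ on the boundary of $F$ contributes $\pm2$ to $\beta(F)-\alpha(F)$, so the number of occurrences is even. By Lemma~\ref{lem:potential}, applied over $\Z_2$ to the indicator function of $Z$, the edges of $Z$ are exactly those leaving some set $S$.
\end{proof}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:apex}}

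Let $G$ and $v$ be as in Theorem~\ref{thm:apex}, and put $H=G-v$. Draw $G$ with $v$ on the outer face, so that every bounded face of $H$ is a face of $G$. Fix a $3$-coloring $g\colon V(H)\to\Z_3$. Orient each edge of $H$ as the arc $x\to y$ for which $g(y)=g(x)+1$, and orient the edges at $v$ arbitrarily. Let
\[
D=\{(0,1,-1),\ (-1,0,1),\ (1,-1,0)\}.
\]
Modulo $2$, these vectors are the three nonzero colors. Every $p=(p_1,p_2,p_3)\in D$ satisfies
\begin{equation}\label{eq:D}
p_1+p_2+p_3=0 \qquad\text{and}\qquad p_2-p_1\equiv p_3-p_2\equiv 1 \pmod 3 .
\end{equation}

A \emph{height function} for a $4$-coloring $f$ of $G$ is a map $h=(h_1,h_2,h_3)\colon V(H)\to\Z^3$ such that $h(y)-h(x)\in D$ for every arc $x\to y$ of $H$ and, at every vertex of $H$,
\begin{equation}\label{eq:h}
h\equiv f \pmod 2,\qquad h_1+h_2+h_3=2,\qquad h_3-h_2\equiv g \pmod 3 .
\end{equation}
The integer points with coordinate sum $2$ form the triangular lattice mentioned in the introduction.

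\begin{lemma}\label{lem:lift}
Every $4$-coloring of $G$ is $K$-equivalent to a coloring $f$ that has a height function and satisfies $f(v)=000$.
\end{lemma}

\begin{proof}
A $4$-coloring $f$ determines a labeling $d_f$ of $G$: for each arc $x\to y$, let $d_f(xy)$ be the vector of $D$ congruent to $f(x)+f(y)$ modulo $2$. For every face $F$, the coordinates of $d_f(F)$ are even and have sum zero. In the given equivalence class, choose $f$ to minimize
\[
\sum_F \|d_f(F)\|^2 ,
\]
where $F$ runs over the faces of $G$ and the norm is Euclidean. Adding $f(v)$ to every color does not affect $d_f$, so by Lemma~\ref{lem:swap} we may assume that $f(v)=000$.

We claim that all coordinates of all the vectors $d_f(F)$ lie in $\{-2,0,2\}$. By cyclic symmetry it is enough to treat the first coordinate $\alpha$ of $d_f$. Take $S$ and $\beta$ from Lemma~\ref{lem:euler}. An edge with $f(x)+f(y)=011$ has $\alpha(xy)=0$ and so does not leave $S$. By Lemma~\ref{lem:swap}, adding $011$ on $S$ gives a $K$-equivalent coloring $f'$. On the edges leaving $S$ this interchanges the arc labels $(-1,0,1)$ and $(1,-1,0)$, which have opposite first coordinates and the same value of $p_3-p_2$. The labels of the other edges do not change. Thus, for each face $F$, the vectors $p=d_f(F)$ and $p'=d_{f'}(F)$ satisfy
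\[
|p'_1|=|\beta(F)|\le\min\{2,|p_1|\} \qquad\text{and}\qquad p'_3-p'_2=p_3-p_2 .
\]
For vectors with coordinate sum zero we have $2\|p\|^2=3p_1^2+(p_3-p_2)^2$. Hence $\|p'\|\le\|p\|$, with strict inequality if $|p_1|>2$. The claim follows from the choice of $f$.

Now let $F$ be a bounded face of $H$. By \eqref{eq:D}, for $p=d_f(xy)$ with $x,y\in V(H)$, both $p_2-p_1$ and $p_3-p_2$ are congruent to $g(y)-g(x)$ modulo $3$. Summing around $F$ shows that the three coordinates of $d_f(F)$ are congruent modulo $3$. By the claim they are equal, and since their sum is zero, $d_f(F)=0$.

Lemma~\ref{lem:potential} now gives $h\colon V(H)\to\Z^3$ with $h(y)-h(x)=d_f(xy)$ on $H$. By \eqref{eq:D} and the definition of $d_f$, if \eqref{eq:h} holds at a vertex then it holds at its neighbors in $H$. So it remains to satisfy \eqref{eq:h} at one vertex $r$ of each component of $H$, where we are free to prescribe $h(r)$. One of $(2,0,0)$, $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ meets the first two conditions, and adding a suitable multiple of $(-2,0,2)$ meets the third as well.
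\end{proof}

Let $\psi$ be the $4$-coloring of $G$ in which $v$ has color $000$ and each vertex $x$ of $H$ has color $011$, $101$ or $110$ according as $g(x)$ is $0$, $1$ or $2$.

\begin{lemma}\label{lem:fold}
If a $4$-coloring $f$ of $G$ has a height function and satisfies $f(v)=000$, then $f$ is $K$-equivalent to $\psi$.
\end{lemma}

\begin{proof}
Among all such colorings $f$ in the given equivalence class, and all their height functions $h$, choose a pair that minimizes $\sum_{x\in V(H)}\|h(x)\|^2$.

We claim that no $h(x)$ has a negative coordinate. Suppose that $h_1$ is negative somewhere; for $h_2$ or $h_3$, shift the coordinates cyclically in what follows. The linear map
\[
R(p)=p+p_1\cdot(-2,1,1)
\]
fixes the vectors with $p_1=0$ and interchanges $(-1,0,1)$ and $(1,-1,0)$, so it permutes $D$. Fold $h$ by setting
\[
h'(x)=\begin{cases} R(h(x)) & \text{if } h_1(x)\le 0,\\ h(x) & \text{if } h_1(x)\ge 0.\end{cases}
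\]
Since $h_1$ changes by at most $1$ along an edge, one of the two rules applies to both ends of any arc $x\to y$ of $H$. Hence $h'(y)-h'(x)\in D$. The coordinates of $(-2,1,1)$ have sum zero and are congruent modulo $3$, so $h'$ satisfies the last two conditions of \eqref{eq:h}.

Modulo $2$, the fold adds $011$ on the set $S$ of vertices where $h_1$ is odd and negative. Consider an edge $xy$ of $G$ with $x\in S$ and $f(x)+f(y)=011$. The color of $y$, like that of $x$, begins with $1$. Thus $y\ne v$ and $h_1(y)$ is odd, which forces $h_1(y)=h_1(x)$ and $y\in S$. By Lemma~\ref{lem:swap}, $h'$ is a height function for a coloring $K$-equivalent to $f$, in which $v$ still has color $000$. But for $p=h(x)$ we have
\[
\|R(p)\|^2=\|p\|^2+2p_1(p_1+p_2+p_3)=\|p\|^2+4p_1 ,
\]
so $\sum_x\|h'(x)\|^2<\sum_x\|h(x)\|^2$. This contradiction proves the claim.

Each $h(x)$ is therefore a permutation of $(0,1,1)$ or of $(2,0,0)$. In the first case \eqref{eq:h} gives $f(x)=\psi(x)$, and in the second it gives $f(x)=000$. So $f$ and $\psi$ differ only on an independent set. Giving these vertices their colors under $\psi$, one at a time, is a sequence of $K$-changes on single-vertex chains.
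\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:apex}]
By Lemmas~\ref{lem:lift} and~\ref{lem:fold}, every $4$-coloring of $G$ is $K$-equivalent to $\psi$, which proves Theorem~\ref{thm:apex}. Deleting any vertex from a $4$-critical graph leaves a $3$-colorable graph, so Theorem~\ref{thm:main} follows.
\end{proof}

\section{Final remarks}

In Theorem~\ref{thm:apex}, one deleted vertex cannot be replaced by two. A familiar triangulation on eight vertices shows this. Take a cycle $C=x_1x_2x_3x_4$ and vertices $y_1,\dots,y_4$, where $y_i$ is adjacent to $x_{i-1}$, $x_i$, $x_{i+1}$ and $y_{i+2}$, with indices modulo $4$. Drawing $y_1,y_3$ inside $C$ and $y_2,y_4$ outside shows that the graph is planar, and it becomes $3$-colorable when $y_1$ and $y_3$ are deleted.

The colorings of $C$ with two colors, and those with four, extend to $4$-colorings of the whole graph. Those with exactly three colors do not, since they force the fourth color on both $y_i$ and $y_{i+2}$ for some $i$. A $K$-change alters the number of colors on $C$ by at most one, so there are at least two equivalence classes.

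\end{document}
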